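# A short proof of the list-decoding capacity theorem for constrained oblivious channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Jaggi and Budkuley characterized the list sizes that permit a positive rate over an oblivious arbitrarily varying channel with input and state constraints. They also gave a capacity formula, whose converse depended on a conjecture. We give a short, self-contained proof that needs no conjecture. The converse conditions on a bounded number of coordinates of the codeword, and the direct part is a maximal-matching argument. The original converse assumes strict slack in the state constraints, although the printed theorem omits this assumption. We show by example that it cannot be dropped.

## 1. Setting and results

### 1.1 The model

Alphabets are finite, logarithms are natural, and $\Delta(\mathcal X)$ is the set of distributions on $\mathcal X$. Fix a list size $L\ge1$ and a memoryless channel $W(y|x,s)$ with input in $\mathcal X$, state in $\mathcal S$ and output in $\mathcal Y$.

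An input word is *admissible* if its type lies in a compact convex set $\Gamma\subseteq\Delta(\mathcal X)$. So that codewords exist, we assume that the positive rational distributions in $\Gamma$ are dense in $\Gamma$. This holds if $\Gamma$ has nonempty interior. It also holds for every rational polytope, once forbidden letters are deleted.

A state sequence $s$ is *admissible* if its type $\tau_s$ satisfies $c(\tau_s)\le\theta$. Here $c$ is a continuous convex function on $\Delta(\mathcal S)$, and $\theta\ge\min c$. The constraints $\langle B_j,Q\rangle\le\Lambda_j$ of [1] are the case
$$c(Q)=\max_j\big(\langle B_j,Q\rangle-\Lambda_j\big),\qquad\theta=0 .$$

A code consists of admissible words $x(1),\dots,x(M)\in\mathcal X^n$ and a decoder $\psi$ that outputs at most $L$ messages. Its rate is $\frac1n\log M$, and its error probability is
$$P_e=\max_{s\text{ admissible}}\ \frac1M\sum_m W^n\big(\{y:m\notin\psi(y)\}\mid x(m),s\big).$$
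As in [1], the capacity $C(\theta)$ is the supremum of the rates at which $P_e\to0$ is possible along some sequence of blocklengths.

A *symmetrizer* is a kernel $V$ from $\mathcal X^L$ to $\mathcal S$ such that
$$\sum_sV(s|x_1,\dots,x_L)\,W(y|x_0,s)$$
is symmetric in $x_0,\dots,x_L$ for every $y$.

A *profile* $P=(w_u,P_u)_{u\in\mathcal U}$ consists of a distribution $w$ on a finite set $\mathcal U$ and distributions $P_u\in\Delta(\mathcal X)$ with $\sum_uw_uP_u\in\Gamma$. Write $I(p,Q)$ for the mutual information between input and output when the input and state are independent with laws $p$ and $Q$. Define
$$\sigma(P)=\min_{\text{symmetrizers }(V_u)}c\Big(\sum_uw_uP_u^{\otimes L}V_u\Big),\qquad \sigma^*=\sup_P\sigma(P),$$
$$I_\theta(P)=\min\Big\{\sum_uw_uI(P_u,Q_u):\ c\Big(\sum_uw_uQ_u\Big)\le\theta\Big\},$$
$$F(\theta)=\sup_{P:\,\sigma(P)>\theta}I_\theta(P),\qquad \overline F(\theta)=\sup_{P:\,\sigma(P)\ge\theta}I_\theta(P).$$
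We put $\sigma\equiv\infty$ if there is no symmetrizer, and $\sup\emptyset=0$. Both minima are over compact sets. Hence, for fixed $\mathcal U$,
$$\sigma(P)\text{ is continuous, and }I_\theta(P)\text{ is lower semicontinuous in }(\theta,P).\tag{1}$$

Profiles are the "CP-decompositions" of [1], and $F(\theta)$ is the expression called $C_L$ there. Averaging the last argument of $V_u$ over $P_u$ shows that $\sigma(P)$ is nondecreasing in $L$. So the condition $L\le L^*_{\mathrm{CP}}$ of [1] says exactly that $\sigma^*\le\theta$.

### 1.2 Previous results

Csiszár and Narayan [2] found the capacity for $L=1$ and linear $c$, except at $\theta=\sigma^*$. Blinovsky, Narayan and Pinsker [3] and Hughes [4] treated every $L$ without constraints. Sarwate and Gastpar [5] gave bounds under a state constraint, which do not match in general.

The main theorem of Zhang, Jaggi and Budkuley [1] has three parts:

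1. $C(\theta)=0$ if $\theta\ge\sigma^*$.
2. $C(\theta)\ge F(\theta)>0$ if $\theta<\sigma^*$.
3. $C(\theta)\le F(\theta)$ if $\theta<\sigma^*$, assuming a conjecture on subcodes.

Their symmetrization argument explicitly assumes that the jammer meets the constraints with strict slack [1, Section IX and Appendix B]. It therefore sets aside profiles with $\sigma(P)=\theta$. I know of no other proof of this theorem. The simplest proof of part 2 that I know is that of Kosut and Kliewer [6], which covers $L=1$.

### 1.3 Results

**Theorem 1.**

(a) $C(\theta)\ge F(\theta)$, and $F(\theta)>0$ if $\theta<\sigma^*$. Every positive rate below $F(\theta)$ is achieved with high probability by a suitable random codebook.

(b) If $\min c\le\theta'<\theta$, then $C(\theta)\le F(\theta')$. More precisely, for each $R>F(\theta')$ there is $\gamma>0$ such that every sufficiently long code of rate at least $R$ has $P_e\ge\gamma$. If $\theta>\sigma^*$, then $C(\theta)=0$, and one $\gamma$ serves for all $R>0$.

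**Corollary 2.**

(a) Profiles with $|\mathcal U|\le|\mathcal X|+2$ suffice in the definitions of $F$ and $\sigma^*$, and $\sigma^*$ is attained. In particular, if every profile can be symmetrized with strict slack, then $\sigma^*<\theta$ and $C(\theta)=0$.

(b) $F(\theta)\le C(\theta)\le\overline F(\theta)$ for every $\theta>\min c$.

(c) $\lim_{\varepsilon\downarrow0}C(\theta+\varepsilon)=F(\theta)$ for every $\theta\ge\min c$. Consequently $C(\theta)=F(\theta)$ for all but countably many $\theta$.

(d) If $c$ is linear, then $C(\theta)=F(\theta)$ for every $\theta>\min c$ other than $\sigma^*$.

The functions $F$ and $\overline F$ differ only in how they treat the profiles that [1] sets aside. So we obtain all three parts of the theorem, under the slack assumption made in its proof and without the conjecture. By (c), the printed formula holds without exception if the jammer may exceed his budget by an arbitrarily small amount. Part (a) also supplies the cardinality bound left open in [1].

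For an exact budget and no slack assumption, parts 1 and 3 fail.

**Proposition 3.** Each of the following occurs for some channel with $\theta>\min c$.

(a) The cost $c$ is linear, $\theta\ge\sigma^*$, and $C(\theta)>0$.

(b) The cost $c$ is a maximum of two linear functions, and $0<F(\theta)<C(\theta)$.

### 1.4 What is simpler, and what is borrowed

Sections 2 and 3 contain the whole proof of Theorem 1.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Zero capacity | Generalized Plotkin bound (hypergraph Ramsey, Komlós's theorem, copositive duality), hypergraph Turán, nets | Conditioning on a few coordinates |
| Rate converse | A conjecture and a strong converse | The same conditioning, then Fano |
| Direct part | Five-part codeword selection lemma, martingale bound, Hughes's permutation lemma, case analysis | A maximal matching and Hoeffding's inequality |

Lemma 4 below is the known pinning lemma [7, 8, 9], a relative of the wringing technique [10]. Raghavendra and Tan [8] also use it to make a global constraint concentrate. The new step is to use the coordinate index of the pinned subcode as the time-sharing variable, which gives both converses at once.

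The two-stage decoder goes back to [2, 4]. Its formulation through abstract tests follows [6], whose analysis uses a truncated martingale. The matching argument that replaces this is, to my knowledge, new in this setting. It borrows the disjoint-events bound of Erdős and Tetali [11] and Ahlswede's use of $n^2$ samples [12].

Besides textbook inequalities, the proof uses two facts about types [13, Chapter 2]. There are polynomially many joint types. Also, a nonempty class of words $x$ having a prescribed joint type with a fixed word $v$ has size between $e^{nH(X|V)}/\mathrm{poly}(n)$ and $e^{nH(X|V)}$.

## 2. The converse

**Lemma 4 (pinning).** For every $\varepsilon>0$ there is $\alpha=\alpha(\varepsilon,|\mathcal X|)>0$ with the following property. Every codebook has a set $A$ of at least $\alpha M$ messages such that the codeword $X$ of a uniform message in $A$ satisfies
$$\frac1{n^2}\sum_{t,t'}I(X_t;X_{t'})\le2\varepsilon.\tag{2}$$

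*Proof.* First let $X$ be the codeword of a uniform message in $[M]$. Choose $B\subseteq[n]$ to minimize
$$\varepsilon|B|+\frac1n\sum_tH(X_t\mid X_B).$$
Comparison with $\emptyset$ gives $|B|\le\varepsilon^{-1}\log|\mathcal X|$. Comparison with $B\cup\{t'\}$ gives $\frac1n\sum_tI(X_t;X_{t'}\mid X_B)\le\varepsilon$ for every $t'$.

Average over $t'$ and apply Markov's inequality. The values $a$ for which (2) holds conditionally on $X_B=a$ have total probability at least $1/2$. One of them has probability at least $\frac12|\mathcal X|^{-|B|}$. Let $A$ consist of the messages whose codewords take that value on $B$. ∎

**Proof of Theorem 1(b).** Choose $\delta>0$ such that $\|Q-Q'\|_\infty<\delta$ implies $|c(Q)-c(Q')|\le\theta-\theta'$. Put
$$\rho=\min\Big\{\frac1{L+1},\ 1-\frac{F(\theta')}R\Big\}>0,$$
and choose $\varepsilon>0$ with $|\mathcal S|\delta^{-2}\sqrt{L\varepsilon}\le\rho/2$.

Given a code of rate at least $R$, take $A$ and $X$ from Lemma 4, and let $P_t$ be the law of $X_t$. The average of the $P_t$ is an average of codeword types, so it lies in $\Gamma$. Thus $P=(1/n,P_t)_{t\in[n]}$ is a profile.

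*The attack.* Let $V_1,\dots,V_n$ be any kernels from $\mathcal X^L$ to $\mathcal S$ with
$$c\Big(\frac1n\sum_tP_t^{\otimes L}V_t\Big)\le\theta'.\tag{3}$$
Draw $m_0,\dots,m_L$ independently and uniformly from $A$. Put $Z_t=(x_t(m_1),\dots,x_t(m_L))$, and draw the states $S_t\sim V_t(\cdot|Z_t)$ conditionally independently. Transmit $x(m_0)$ under $S$, call the output $Y$, and set $p=\Pr(m_0\notin\psi(Y))$.

Condition (3) says that $c(\mathbb E\tau_S)\le\theta'$. For $t\ne t'$, data processing gives
$$I(S_t;S_{t'})\le I(Z_t;Z_{t'})=L\,I(X_t;X_{t'}).$$
By Pinsker's inequality, for each $a\in\mathcal S$ the indicators of $S_t=a$ and $S_{t'}=a$ have covariance at most $\sqrt{L\,I(X_t;X_{t'})/2}$. Hence (2) and Jensen's inequality give
$$\operatorname{Var}\tau_S(a)\le 1/n+\sqrt{L\varepsilon}.$$
By Chebyshev's inequality, $S$ is inadmissible with probability at most $\rho/2+o(1)$. Since $S$ is independent of $m_0$ and $|A|\ge\alpha M$,
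$$p\le P_e/\alpha+\rho/2+o(1).\tag{4}$$
We now choose the kernels so that $p\ge\rho-o(1)$.

*Case 1: $\sigma(P)\le\theta'$.* Choose symmetrizers $V_t$ satisfying (3). The law of $(m_0,\dots,m_L,Y)$ is then symmetric in the messages, so each $m_i$ is missing from $\psi(Y)$ with probability $p$. When the $L+1$ messages are distinct, at least one is missing. Thus
$$(L+1)p\ge1-\binom{L+1}2\Big/|A|=1-o(1).$$

*Case 2: $\sigma(P)>\theta'$.* Let $V_t(\cdot|z)=Q_t$, where $(Q_t)$ attains $I_{\theta'}(P)$. Then (3) holds and the channel from $x(m_0)$ to $Y$ is memoryless. Fano's inequality for lists reads $H(m_0|Y)\le\log(2L)+p\log|A|$. Therefore
$$(1-p)\log|A|-\log(2L)\le I(m_0;Y)\le\sum_tI(P_t,Q_t)=nI_{\theta'}(P)\le nF(\theta').$$
Since $\log|A|\ge nR-O(1)$, we get $p\ge1-F(\theta')/R-o(1)$.

In both cases (4) gives $P_e\ge\alpha\rho/2-o(1)$. If $\theta>\sigma^*$, take $\theta'=\sigma^*$. Then $F(\theta')=0$, and $\alpha\rho$ does not depend on $R$. ∎

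## 3. The direct part

The decoder uses two tests. The set $T$ selects candidates, and the set $G$ says when one candidate beats $L$ others.

**Lemma 5.** Suppose that for infinitely many $n$ there are a distribution $\pi$ on admissible input words and sets $T\subseteq\mathcal X^n\times\mathcal Y^n$ and $G\subseteq(\mathcal X^n)^{L+1}\times\mathcal Y^n$ with the following properties.

- **(A)** For every $(x_0,\dots,x_L,y)$, some reordering of $x_0,\dots,x_L$ gives a tuple outside $G$.
- **(B)** $\max_y\pi\{x:(x,y)\in T\}\le e^{-nR'+o(n)}$.
- **(C)** There is a sequence $\varepsilon_n\to0$ such that, for every admissible $s$ and every $z\in(\operatorname{supp}\pi)^L$,
$$\Pr\big((X,Y)\in T\text{ and }(X,z,Y)\in G\big)\ge1-\varepsilon_n,$$
where $X\sim\pi$ and $Y\sim W^n(\cdot|X,s)$.

If $0<R<R'$, then a code with $M=\lceil e^{nR}\rceil$ independent codewords $X_m\sim\pi$ can be decoded with $\mathbb EP_e\to0$.

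*Proof.* Given $y$, call $m$ a *candidate* if $(X_m,y)\in T$. Output a candidate $m$ if $(X_m,X_{j_1},\dots,X_{j_L},y)\in G$ for all candidates $j_1,\dots,j_L\ne m$. By (A), at most $L$ messages are output.

Let $e_m(s)$ be the error probability of message $m$ under $s$, and put $N=n^2$. An average over $[M]$ is the mean of the averages over its $N$-element subsets. The messages are exchangeable and a maximum is convex, so
$$\mathbb EP_e\le\mathbb E\max_s\frac1N\sum_{m\le N}e_m(s).\tag{5}$$

Fix an admissible $s$, and draw outputs $Y_m\sim W^n(\cdot|X_m,s)$ so that the pairs $(X_m,Y_m)$ are independent. For $m\le N$ and $j\in[M]\setminus\{m\}$, draw an arrow $m\to j$ if $(X_j,Y_m)\in T$. Say that $m$ *fails against* $z$ if $(X_m,Y_m)$ violates the event in (C).

Fix an integer $k>\log|\mathcal S|/(R'-R)$. Let $\mathcal B_s$ be the union of two events.

1. *There are $k$ vertex-disjoint arrows.* Disjoint arrows are independent, so by (B) this has probability at most $(NMe^{-nR'+o(n)})^k$.
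2. *For some $z\in(\operatorname{supp}\pi)^L$, more than $(\varepsilon_n+n^{-1/4})N$ messages $m\le N$ fail against $z$.* By (C) and Hoeffding's inequality, this has probability at most $|\mathcal X|^{nL}e^{-2n^{3/2}}$.

Thus $\Pr(\mathcal B_s)=o(|\mathcal S|^{-n})$, uniformly in $s$.

Suppose $\mathcal B_s$ does not occur. Let $D$ consist of the endpoints of a maximal family of vertex-disjoint arrows, together with one arbitrary message. Then $1\le|D|\le2k$, and $D$ meets every arrow.

If $m\le N$ and $m\notin D$, all other candidates for $Y_m$ therefore lie in $D$. So $m\in\psi(Y_m)$ unless $m$ fails against one of the at most $(2k)^L$ tuples of codewords indexed by $D$. The fraction of $m\le N$ with $m\notin\psi(Y_m)$ is thus at most
$$\eta_n=2k/N+(2k)^L(\varepsilon_n+n^{-1/4}).$$

Averaging over the outputs gives
$$\frac1N\sum_{m\le N}e_m(s)\le\eta_n+\Pr(\mathcal B_s\mid X_1,\dots,X_M).$$
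By (5), $\mathbb EP_e\le\eta_n+\sum_s\Pr(\mathcal B_s)\to0$. ∎

**Proof of Theorem 1(a).** There is nothing to prove unless $\theta<\sigma^*$. Take any $P$ and $R'$ with $\sigma(P)>\theta$ and $I_\theta(P)>R'$.

By (1), we may assume that all $w_u$ and $P_u(x)$ are positive rationals. Indeed, discard the indices with $w_u=0$, and approximate separately the law of $X$, within $\Gamma$, and the conditional law of $U$ given $X$.

Now $I_\theta(P)>0$. Otherwise the minimizing $Q_u$ would make the output independent of the input, and the constant kernels $V_u=Q_u$ would be symmetrizers of cost at most $\theta$. Hence $F(\theta)>0$. It remains to construct the tests of Lemma 5.

Let $\mathcal K$ be the set of laws of $(U,X_0,\dots,X_L,Y)$ of the form
$$K_J(u,x,z,y)=P_u(x)\sum_sJ(u,z,s)\,W(y|x,s),\qquad z\in\mathcal X^L,$$
where the distribution $J$ has $U$-marginal $w$ and an $S$-marginal of cost at most $\theta$. This set is compact and convex, and it has two further properties.

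*Every law in $\mathcal K$ has $I(X_0;Y|U)>R'$.* Given $U$, the input $X_0$ is independent of $S$. So this information is at least $I_\theta(P)$.

*No law in $\mathcal K$ is symmetric in $X_0,\dots,X_L$.* Given $U=u$, the variable $X_0$ has law $P_u$ and is independent of the other $X_i$. Under symmetry this holds for every $X_i$, so their joint law is $P_u^{\otimes(L+1)}$. Put $V_u(s|z)=J(s|u,z)$, which is defined everywhere by positivity. Then
$$\sum_sV_u(s|z)W(y|x,s)=K_J(y|u,x,z)$$
is symmetric, so each $V_u$ is a symmetrizer. Also $\sum_uw_uP_u^{\otimes L}V_u$ is the $S$-marginal of $J$. This contradicts $\sigma(P)>\theta$.

By compactness, for some $\delta>0$ both properties persist on the convex set $\mathcal O$ of laws within $\ell^\infty$-distance $\delta$ of $\mathcal K$.

Let $n$ be such that all $nw_uP_u(x)$ are integers, and fix $\mathbf u\in\mathcal U^n$ of type $w$. Make the following choices.

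- $\pi$ is uniform on the words whose joint type with $\mathbf u$ is $w_uP_u(x)$.
- $(x,y)\in T$ if the joint type of $(\mathbf u,x,y)$ has $I(X;Y|U)>R'$.
- $(x,z,y)\in G$ if the joint type of $(\mathbf u,x,z,y)$ lies in $\mathcal O$.

For (A), suppose every reordering lies in $G$. The average of their types is then a symmetric law in $\mathcal O$, which is impossible.

For (B), each joint type of $(\mathbf u,x,y)$ is realized by at most $e^{nH(X|U,Y)}$ words $x$, while $|\operatorname{supp}\pi|\ge e^{nH(X|U)}/\mathrm{poly}(n)$. Sum over the polynomially many types.

For (C), first let the letters $X_t\sim P_{\mathbf u_t}$ be independent. The expected type of $(\mathbf u,X,z,Y)$ is then $K_J\in\mathcal K$, where $J$ is the type of $(\mathbf u,z,s)$. By Hoeffding's inequality, the type lies outside $\mathcal O$ with probability $O(e^{-2\delta^2n})$. The law $\pi$ is this product law conditioned on an event of probability at least $1/\mathrm{poly}(n)$, so the bound loses only a polynomial factor. Finally, $(X,z,Y)\in G$ implies $(X,Y)\in T$.

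Lemma 5 and Markov's inequality complete the proof. ∎

## 4. Proof of Corollary 2

**(a)** Suppose $\sigma(P)>a$ and $I_\theta(P)>R$. Consider the compact convex sets
$$\mathcal A_u=\{P_u^{\otimes L}V:V\text{ a symmetrizer}\},\qquad \mathcal A'_u=\{(Q,r):I(P_u,Q)\le r\le\log|\mathcal X|\}.$$
The first inequality says that $\sum_uw_u\mathcal A_u$ misses $\{c\le a\}$. The second says that $\sum_uw_u\mathcal A_u'$ misses $\{c\le\theta\}\times(-\infty,R]$.

By separation, the first is certified by a linear function $f$ with
$$\sum_uw_u\min_{\mathcal A_u}f>\sup_{\{c\le a\}}f.$$
(If either set is empty, no certificate is needed.) The second has a certificate of the same form.

We may therefore change the weights freely, provided we preserve these two weighted averages and $\sum_uw_uP_u$. That is $|\mathcal X|+1$ numbers, so by Carathéodory's theorem $|\mathcal X|+2$ atoms suffice. Profiles of this size form a compact set, so $\sigma^*$ is attained.

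**(b)** Let $0<R<C(\theta)$. By Theorem 1(b) and part (a), for large $k$ there are profiles $P^k$ on a fixed $\mathcal U$ with
$$\sigma(P^k)>\theta-1/k,\qquad I_{\theta-1/k}(P^k)>R.$$
Pass to a subsequence converging to a profile $P$. Then $\sigma(P)\ge\theta$.

Any $(Q_u)$ with $c(\sum_uw_uQ_u)<\theta$ is feasible for $I_{\theta-1/k}(P^k)$ when $k$ is large. It therefore satisfies $\sum_uw_uI(P_u,Q_u)\ge R$. Mixing each $Q_u$ with a minimizer of $c$ shows that such families are dense among those feasible for $I_\theta(P)$. Thus $\overline F(\theta)\ge I_\theta(P)\ge R$.

**(c)** Theorem 1 gives $F(\theta+\varepsilon)\le C(\theta+\varepsilon)\le F(\theta)$. By (1), $\liminf_{\varepsilon\downarrow0}F(\theta+\varepsilon)\ge F(\theta)$, which proves the limit. The monotone function $C$ has at most countably many discontinuities.

**(d)** If $\theta>\sigma^*$, both sides vanish. If $\theta<\sigma^*$, fix $P'$ with $\sigma(P')>\theta$. Given $P$ with $\sigma(P)\ge\theta$, form the disjoint union of $P$ and $P'$ with weights $1-\eta$ and $\eta$. Since $c$ is linear, its symmetrization cost is $(1-\eta)\sigma(P)+\eta\sigma(P')>\theta$. Letting $\eta\downarrow0$ and using (1) gives $F(\theta)\ge I_\theta(P)$. Hence $F(\theta)=\overline F(\theta)$, and (b) applies. ∎

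## 5. Slack is necessary: proof of Proposition 3

Both examples have $\mathcal X=\{-1,1\}$ and no input constraint. Both use Lemma 5 with
$$T=\{(x,y):\langle x,y\rangle\ge n/2\}.$$

### (a) Positive capacity although $L\le L^*_{\mathrm{CP}}$

Take $L=2$, $\mathcal S=\{-2,0,2\}$, $y=x+s$, $c(Q)=Q(0)$ and $\theta=1/2$. The rule $s=x_1+x_2$ is a symmetrizer. Under any profile its cost is $\sum_u2w_uP_u(1)P_u(-1)\le1/2$. Thus $\sigma^*\le\theta$. We show that $C(\theta)\ge1/144$.

*The codewords.* Let $q\to\infty$ be an integer, and put $b=q^3$ and $n=2b\binom q2$. Split the coordinates into blocks $B_{ij}$, for $1\le i<j\le q$, each consisting of $b$ pairs of coordinates.

To draw $X\sim\pi$, choose a uniform *label* $\ell\in[q]$. Set $X=1$ on the blocks $B_{\ell j}$ and $X=-1$ on the blocks $B_{i\ell}$. In all other blocks, fill each pair independently and uniformly with $(1,-1)$ or $(-1,1)$.

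The label fixes only $2n/q$ coordinates. For $v\in[-3,3]^n$, the conditional mean $\mu=\mathbb E[\langle X,v\rangle\mid\ell]$ therefore satisfies $|\mu|\le6n/q$. Hoeffding's inequality gives
$$\Pr\big(|\langle X,v\rangle-\mu|\ge a\mid\ell\big)\le2e^{-a^2/(36n)}.\tag{6}$$
This proves (B) with $R'=1/144$. Since $\langle X,Y\rangle=n+\langle X,s\rangle$, it also shows that $(X,Y)\in T$ with probability $1-o(1)$.

*The test $G$.* Call two words *far* if their inner product is at most $-b$. Call $x$ *compatible* with $y$ if $|y_t-x_t|\le2$ for all $t$. Put $(x_0,x_1,x_2,y)\in G$ if both of the following hold:

1. $x_0$ is compatible with $y$ and is far from both $x_1$ and $x_2$.
2. Either $x_1,x_2$ are not far, or one of them is incompatible with $y$.

If all orderings satisfied condition 1, the three words would be compatible and pairwise far, and condition 2 would fail. So (A) holds.

For (C), fix an admissible $s$ and $z_1,z_2\in\operatorname{supp}\pi$.

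*Condition 1.* The word $X$ is always compatible with $Y$. With probability $1-1/q$, its label differs from that of $z_i$. In that case $\langle X,z_i\rangle$ has conditional mean $-2b$, because the block indexed by the two labels contributes $-2b$ and every other block has mean zero. Since $b^2/n\ge q$, inequality (6) shows that $X$ is far from $z_i$ with probability $1-o(1)$.

*Condition 2.* We may assume that $z_1,z_2$ are far, so they differ in at least $(n+b)/2$ places. Since $s$ has at most $n/2$ zeros, at least $b/2$ of these places have $s_t\ne0$. At each of them, $X_t=s_t/2$ would give $Y_t=\pm3$ and make one of $z_1,z_2$ incompatible.

These places meet at least $b/4$ pairs, and hence at least $q/2$ pairs of a single block. That block is filled randomly with probability $1-2/q$. So both words are compatible with probability at most $2/q+2^{-q/2}$.

All these bounds are uniform in $s,z_1,z_2$, so Lemma 5 applies. ∎

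### (b) Capacity above the formula although $L>L^*_{\mathrm{CP}}$

Take $L=1$. Add to the previous channel a state $*$, under which the output is $2x$. With $\kappa=10^{-3}$, put
$$c(Q)=|Q(2)-Q(-2)-\kappa|-Q(*),\qquad\theta=0.$$

*The formula.* Suppose a profile has $p=\Pr(X=1)\ge\kappa$. Let $\xi$ be an independent sign with $\Pr(\xi=-1)=p-\kappa$. Then $s=x_1+\xi$ is a symmetrizer of cost $0$. So only profiles with $p<\kappa$ contribute to $F(0)$, and $F(0)\le h(\kappa)<0.008$, where $h$ is the binary entropy.

Input $-1$ never produces the outputs $2$ or $3$. Hence every symmetrizer has $V(*|-1)=V(2|-1)=0$. The profile $X\equiv-1$ therefore has $\sigma\ge\kappa>0$, and Theorem 1(a) gives $F(0)>0$.

*The capacity.* Let $\pi$ be uniform on $\{-1,1\}^n$. Hoeffding's inequality gives (B) with $R'=1/72$, and shows that $(X,Y)\in T$ with probability $1-o(1)$.

Put $(x_0,x_1,y)\in G$ if $x_0$ can produce $y$ under some admissible state sequence and $x_1$ cannot. Property (A) is immediate.

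For (C), fix $z$ and an admissible $s$ with $r$ stars. If $z$ can produce $Y$, then $z$ agrees with $X$ at the $r$ starred places. Admissibility of both state sequences also forces $|\sum_t(X_t-z_t)|\le4r$. The probability of this is at most
$$\min\big\{2^{-r},\,O\big((r+1)/\sqrt n\big)\big\},$$
which is $o(1)$ uniformly in $r$. Lemma 5 gives $C(0)\ge1/72>F(0)$. ∎
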